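\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\eop}{\hfill$\square$}
\newcommand{\POI}{{\bf POI}}
\newcommand{\BV}{{\bf V}}
\newcommand{\PI}{\mathcal{POI}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mal}{\mathbin{\mbox{\textcircled{\scriptsize $m$}}}}

\newtheorem{propo}{PROPOSITION}[section]
\newtheorem{result}[propo]{RESULT}
\newtheorem{lemma}[propo]{LEMMA}
\newtheorem{theorem}[propo]{THEOREM}
\newtheorem{example}[propo]{EXAMPLE}
\newtheorem{corol}[propo]{COROLLARY}

\begin{document}

\title{Divisors of monoids of order-preserving partial bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is decidable whether a finite semigroup divides the monoid of order-preserving partial bijections of some finite chain, that is, whether it belongs to the pseudovariety $\POI$. The problem is $\Pi_2^p$-complete. For inverse semigroups, where an algorithm was already known, it is NP-complete. More generally, separation of regular languages by $\POI$ is $\Pi_2^p$-complete and the $\POI$-pointlike sets are computable.

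The method can be phrased in terms of Jones's perfect covers of restriction monoids over free monoids, in which a word is kept apart from the projection that restricts its action. We show that whenever two regular languages cannot be separated, this is witnessed by a word from each and by projections of polynomial description.
\end{abstract}

\section{Introduction}\label{intro}

A recurring problem in finite semigroup theory is to recognize the divisors of a natural family of transformation monoids. For the symmetric inverse monoids the answer is Ash's theorem \cite{ash}: their divisors are the finite semigroups whose idempotents commute. In 1987 Pin raised the problem for the order-preserving maps of a finite chain. His question has a substantial literature (see \cite{AV, higgins, RV}), in which total maps, partial maps and partial bijections each have their place.

We are concerned with partial bijections. Let $\PI_n$ be the inverse monoid of order-preserving partial bijections of an $n$-element chain and let $\POI$ be the pseudovariety of semigroups generated by these monoids. Fernandes \cite{F1} showed that every member of $\POI$ divides a monoid of total order-preserving maps. The {\em inverse\/} members were studied by Cowan and Reilly \cite{CR} and by Fernandes \cite{F2}, who described them effectively as the aperiodic `normally ordered' inverse semigroups. His extension of that notion to block groups \cite{F3} describes the larger pseudovariety ${\bf N} \mal \POI$, where $\bf N$ consists of the nilpotent semigroups. As far as we know, the decidability of $\POI$ itself has remained open. The difficulty is that a subsemigroup of $\PI_n$ is constrained by its nonregular elements as well as by its regular ones; compare the examples of Higgins and Margolis \cite{HM}.

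Our main result settles the membership problem, together with the stronger separation and pointlike problems. Semigroups are given by their multiplication tables and regular languages by nondeterministic automata.

\begin{theorem}\label{main} (Theorems~\ref{upper} and \ref{lower}, Corollary~\ref{pointlikes}, Proposition~\ref{inverse}) Membership in $\POI$ is decidable. It is $\Pi_2^p$-complete, and its restriction to inverse semigroups is {\rm NP}-complete.

It is decidable, and again $\Pi_2^p$-complete, whether two regular languages can be separated by a language recognized by some $\PI_n$. The $\POI$-pointlike subsets of a finite semigroup are computable, and $\BV \mal \POI$ is decidable for every decidable pseudovariety $\BV$.
\end{theorem}

The approach can be phrased in terms of the work of Jones \cite{jones}, who showed that a monoid of partial symmetries is usefully covered over a {\em free monoid\/} rather than over a group. In his perfect covers, each element is the product of a projection and a uniquely determined word, and the projection may be lowered without changing the word. We need a similar freedom. The words cannot be chosen at will, since they must lie in prescribed regular languages. Given words whose actions coincide on all sufficiently small chains, we keep the words and lower their projections until the resulting partial maps coincide on {\em every\/} chain. Since $\PI_n$ is aperiodic, the restricted maps are again induced by words, and these can be chosen in the original languages.

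In Section~\ref{tracks} the relevant projections are encoded by automata that we call tracks. Section~\ref{separation} contains the central argument, a colouring that bounds the size of the tracks required. The algorithms follow in Section~\ref{algorithms} and the matching lower bound in Section~\ref{hardness}. The final section specializes to inverse semigroups and shows by example that the criterion valid there does not extend.

Several ingredients have earlier sources. Representing partial bijections by graphs with two distinguished vertices is familiar from Stephen \cite{stephen} and from Margolis and Meakin \cite{MM}. Automata shaped like our tracks occur in the work of Ash \cite{ash} and Pin \cite{pin}. The equivalence between pointlike sets and separation is due to Almeida \cite{almeida}; see \cite{GS, PZ} for further background. Encoding clauses by the acyclicity of a linear order is in the spirit of Opatrny \cite{opatrny}.

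\section{Preliminaries}\label{prelim}

Maps are written on the right and $\Sigma$ is a finite alphabet. We refer to \cite{RS} for pseudovarieties and relational morphisms. A problem belongs to $\Pi_2^p$ if its negative instances have certificates of polynomial size whose validity can be tested in coNP.

\subsection{Orderable automata}

An {\em automaton\/} consists of a finite nonempty set of states and a set of edges $(p,a,q)$, where $p,q$ are states and $a \in \Sigma$. Initial and final states are specified only when it is to accept a language. A {\em morphism\/} is a map of states that carries edges to edges with the same label. A {\em subautomaton\/} is obtained by deleting states and edges. In a {\em product\/} of automata, an edge labelled $a$ is a tuple of edges labelled $a$.

An automaton $\Q$ is {\em reversible\/} if the edges with each label form a partial bijection. Each word $w$ then induces a partial bijection $w\alpha$ of the states, and we write $pw$ for the image of $p$. The {\em transition semigroup\/} of $\Q$ is $\Sigma^+\alpha$. Words {\em agree on\/} $\Q$ if they induce the same partial bijection.

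We call $\Q$ {\em orderable\/} if its states can be linearly ordered in such a way that
\[ p \leq q \iff p' \leq q' \qquad \text{whenever $(p,a,p')$ and $(q,a,q')$ are edges.} \]
Such an automaton is reversible. Up to isomorphism, it is an assignment of elements of some $\PI_n$ to the letters.

\begin{lemma}\label{basic} {\rm (i)} Finite disjoint unions and finite products of orderable automata are orderable. So is any automaton with an injective morphism into an orderable one, in particular any subautomaton.

{\rm (ii)} If $\Q$ is orderable and has at most $h$ states then, for every word $z$, the word $z^h$ acts as the identity map on the set of fixed points of $z$ and is undefined elsewhere.
\end{lemma}

{\bf Proof}. For (i), use the ordinal sum, the lexicographic order and the induced order, respectively. For (ii), if $pz^h$ were defined and $pz \neq p$, then $p, pz, \ldots, pz^h$ would be a strictly monotone sequence of $h+1$ states.\eop

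\begin{lemma}\label{division} Let $\varphi: \Sigma^+ \longrightarrow S$ be a homomorphism onto a finite semigroup. Then $S \in \POI$ if and only if there is an orderable automaton $\Q$ such that nonempty words that agree on $\Q$ have the same image under $\varphi$.
\end{lemma}

{\bf Proof}. Since $\PI_m \times \PI_n$ embeds in $\PI_{m+n}$, the members of $\POI$ are the divisors of the monoids $\PI_n$. If $S$ is an image of a subsemigroup of $\PI_n$, let each letter $a$ act by a preimage of $a\varphi$. Conversely, the condition makes $S$ an image of the transition semigroup of $\Q$.\eop\\

Languages $L_1, \ldots, L_k \subseteq \Sigma^*$ are {\em inseparable\/} if, for every orderable $\Q$, there are words $u_i \in L_i$ that all agree on $\Q$. They are {\em idempotently inseparable\/} if the words can always be chosen so that their common action is idempotent, that is, a partial identity map. Thus $L_1, L_2$ are separable precisely when some language recognized by a homomorphism into some $\PI_n$ contains $L_1$ and is disjoint from $L_2$.

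Let $\U_n$ denote the disjoint union of all the orderable automata whose state set is $\{1, \ldots, j\}$ for some $j \leq n$. It is orderable and computable from $n$ and $\Sigma$. Words agree on $\U_n$ if and only if they agree on every orderable automaton with at most $n$ states.

\subsection{Perfect covers}

Let $\Q$ be reversible and let $R$ be the monoid of all restrictions of the maps $w\alpha$, $w \in \Sigma^*$. It is a restriction monoid: its {\em projections\/} are the partial identity maps, $s^+$ is the identity map on the domain of $s$, and the natural order is inclusion. We use the following case of Jones's covering theorem.

\begin{result}\cite[Theorem 4.1, Corollary 4.2]{jones}\label{cover} The set
\[ W(\Q) = \{(s,w) \in R \times \Sigma^* : s \subseteq w\alpha\} \]
is a submonoid of $R \times \Sigma^*$ and, by way of the first coordinate, a perfect cover of $R$. Each of its elements factors as $(s,w) = (s^+,1)(w\alpha,w)$.
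\end{result}

We identify a word $w$ with $(w\alpha,w)$ and a projection $e$ with $(e,1)$. If the $a_i$ are letters and the $e_i$ are projections, then in $W(\Q)$
\begin{equation}\label{normal}
e_0 a_1 e_1 \cdots a_m e_m = e \cdot a_1 \cdots a_m,
\end{equation}
where $e$ is the identity map on the set of states $p$ such that, for $0 \leq i \leq m$, $pa_1 \cdots a_i$ is defined and is fixed by $e_i$.

\section{Tracks and their values}\label{tracks}

The {\em trace\/} of a path in an automaton is the subautomaton formed by its states and edges. A {\em track\/} is an automaton $\N$, with one initial state $\iota$ and one final state $\tau$, that is the trace of some path from $\iota$ to $\tau$. Any such path is a {\em spine\/} of $\N$. A track need not be reversible.

The {\em value\/} of $\N$ in an orderable automaton $\Q$ is
\[ [\N]_\Q = \{(\iota f, \tau f) : f \text{ is a morphism from } \N \text{ to } \Q\}. \]
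If $\N$ accepts $w$, then $[\N]_\Q \subseteq w\alpha$, so that $([\N]_\Q, w) \in W(\Q)$. Identifying states of $\N$ can lower the projection of this element but leaves its word unchanged.

Fix a spine with successive states $r_0, \ldots, r_m$ and labels $a_1, \ldots, a_m$. For $i<j$, put $z_{ij} = a_{i+1} \cdots a_j$. For $h \geq 1$, put
\[ v_i = \prod_{j > i,\ r_j = r_i} z_{ij}^{\,h} \qquad \text{and} \qquad w_\N(h) = v_0 a_1 v_1 \cdots a_m v_m, \]
where the factors of $v_i$ are taken in order of increasing $j$ and an empty product is the empty word.

\begin{propo}\label{realize} The word $w_\N(h)$ is accepted by $\N$ and acts as $[\N]_\Q$ on every orderable automaton $\Q$ with at most $h$ states.
\end{propo}

{\bf Proof}. Each $v_i$ labels a closed path at $r_i$, so the word is accepted and its action contains $[\N]_\Q$.

By Lemma~\ref{basic}(ii), $v_i$ acts as the projection $e_i$ whose domain consists of the states fixed by every $z_{ij}$ occurring in it. The action of $w_\N(h)$ is therefore the first coordinate of the element (\ref{normal}). Suppose that it sends $p$ to $q$. Then the states $p_i = pa_1 \cdots a_i$ are defined, $p_m = q$, and $p_j = p_i z_{ij} = p_i$ whenever $i<j$ and $r_i = r_j$. Every state and edge of $\N$ lies on the spine, so $r_i \mapsto p_i$ is a well-defined morphism. Hence $(p,q) \in [\N]_\Q$.\eop\\

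Two tracks are {\em equivalent\/} if they have the same value in every orderable automaton. Although this refers to infinitely many automata, only small ones matter.

\begin{lemma}\label{conp} Equivalence of tracks is decidable, and is in {\rm coNP}.
\end{lemma}

{\bf Proof}. Suppose that $(p,q) \in [\N]_\Q \setminus [\N']_\Q$, by way of $f: \N \longrightarrow \Q$. The same is true when $\Q$ is replaced by the image of $f$, which is orderable and has no more states than $\N$. So inequivalence is certified by a small automaton, an order on its states and a pair $(p,q)$. Every state of a track is reachable from $\iota$, so there is at most one morphism into a reversible automaton with a given value at $\iota$. Its existence is tested in polynomial time by following edges.\eop

\section{Inseparability is witnessed by small tracks}\label{separation}

Let $\A$ be an automaton with initial and final states. A track {\em runs in\/} $\A$ if it has a morphism to $\A$ that takes $\iota$ to an initial state and $\tau$ to a final state. In that case $\A$ accepts every word that the track accepts.

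\begin{theorem}\label{small} For $1 \leq i \leq k$, let $\A_i$ be an automaton with $n_i$ states that accepts $L_i$. Put $d = n_1 \cdots n_k$ and $n = d \max_i n_i$. Let $N$ be the number of states of $\U_n$ and put $K = N^N$. The following are equivalent:
\begin{enumerate}[(a)]
\item $L_1, \ldots, L_k$ are inseparable;

\item there are words $u_i \in L_i$ that all agree on $\U_K$;

\item there is a track $\G$ with at most $d$ states and, for each $i$, a track $\N_i$ with at most $n$ states that runs in $\A_i$ and is equivalent to $\G$.
\end{enumerate}
The same holds for idempotent inseparability, if in (b) the words are required to act idempotently and in (c) the initial and final states of $\G$ are required to coincide.
\end{theorem}

{\bf Proof}. That (a) implies (b) is clear. Assume (c) and let $\Q$ be orderable, with $h$ states. By Proposition~\ref{realize}, each $w_{\N_i}(h)$ belongs to $L_i$ and acts on $\Q$ as $[\G]_\Q$. Thus (a) holds.

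Now assume (b). We first find one track of which every $u_i$ labels a spine. Since $K \geq n$, the words agree on $\U_n$. Let $D$ be their common domain there. It is nonempty, because $\U_n$ contains the one-state automaton with a loop for every letter. In the product $\U_n^D$, the word $u_1$ labels a path from the state $\iota = (p)_{p \in D}$ to some state $\tau$. Let $\T$ be the trace of this path. It is an orderable track with at most $K$ states.

By (b), $u_i$ agrees with $u_1$ on $\T$, and so labels a path from $\iota$ to $\tau$ in $\T$. Let $\T_i \subseteq \T$ be its trace. The two words also agree on $\T_i$, so $u_1$ labels a path from $\iota$ in $\T_i$. As $\T$ is reversible, this is the path that defined $\T$. Therefore $\T_i = \T$: {\em each $u_i$ labels a spine of $\T$}. Moreover:

\begin{enumerate}
\item[$(*)$] if $\Q$ is orderable, has at most $n$ states and $pu_i$ is defined in $\Q$, then there is a morphism $g: \T \longrightarrow \Q$ with $\iota g = p$.
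\end{enumerate}
For we may regard $\Q$ as a summand of $\U_n$, and then $p \in D$. The projection onto the coordinate $p$ is a morphism from $\T$ to $\U_n$ that takes $\iota$ to $p$. Its image lies in $\Q$, since every state of $\T$ is reachable from $\iota$.

Next we colour the states of $\T$. Fix an accepting path for $u_i$ in $\A_i$ and, for each prefix $x$ of $u_i$, let $\rho_i(x)$ be the state that this path reaches after $x$. For each state $r$ of $\T$ and each $i$, choose a prefix $x_i(r)$ of $u_i$ such that $\iota\, x_i(r) = r$. This is possible because $u_i$ labels a spine. Put
\[ c_i(r) = \rho_i(x_i(r)) \qquad \text{and} \qquad c(r) = (c_1(r), \ldots, c_k(r)). \]
Let $\G$ be obtained from $\T$ by identifying states of the same colour. Its states are the $c(r)$, its edges are the triples $(c(r),a,c(r'))$ for the edges $(r,a,r')$ of $\T$, and its initial and final states are $c(\iota)$ and $c(\tau)$. It is a track with at most $d$ states.

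As $x$ runs through the prefixes of $u_i$, the states
\[ \nu_i(x) = (c(\iota x), \rho_i(x)) \]
form a path labelled $u_i$ in $\G \times \A_i$. Let $\N_i$ be its trace, with initial state $\nu_i(1)$ and final state $\nu_i(u_i)$. This track has at most $dn_i \leq n$ states, and the second projection shows that it runs in $\A_i$. The first projection is a morphism to $\G$ that respects the initial and final states, so $[\G]_\Q \subseteq [\N_i]_\Q$ for every orderable $\Q$.

For the reverse inclusion, let $f: \N_i \longrightarrow \Q$ be a morphism, with $\Q$ orderable. Replacing $\Q$ by the image of $f$, we may assume that it has at most $n$ states. Put $p = \nu_i(1)f$. Then $\nu_i(x)f = px$ for every prefix $x$ of $u_i$. In particular $pu_i$ is defined, so $(*)$ provides $g: \T \longrightarrow \Q$ with $\iota g = p$. For any state $r$ of $\T$,
\[ rg = p\, x_i(r) = \nu_i(x_i(r)) f = (c(r), c_i(r)) f. \]
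The right-hand side depends only on $c(r)$, since $c_i(r)$ is one of its coordinates. Hence $g$ induces a morphism from $\G$ to $\Q$. It takes $c(\iota)$ to $p$ and $c(\tau)$ to $pu_i = \nu_i(u_i)f$. Therefore $[\N_i]_\Q \subseteq [\G]_\Q$, and (c) is proved.

Finally, if $u_1$ acts idempotently on $\U_K$, then it does so on $\T$, whence $\tau = \iota$ and $c(\tau) = c(\iota)$. Conversely, if the initial and final states of $\G$ coincide, then each $[\G]_\Q$ is a partial identity map. This proves the last statement.\eop\\

In terms of Result~\ref{cover}, the proof replaces each word $u_i$ by the element $([\N_i]_\Q, u_i)$ below it in $W(\Q)$. The words were only known to agree on $\U_K$. The new elements have the same first coordinate for every orderable $\Q$.

\section{Membership, separation and pointlike sets}\label{algorithms}

Given a finite semigroup $S$, take $\Sigma = S$ and let $\varphi: \Sigma^+ \longrightarrow S$ be evaluation. The language $L_s = s\varphi^{-1}$ is accepted by the right Cayley graph of $S$, with a new identity adjoined as the initial state and with $s$ as the final state. By Lemma~\ref{division}, and by taking a disjoint union over all pairs,
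\begin{equation}\label{pairs}
S \in \POI \iff L_s \text{ and } L_t \text{ are separable whenever } s \neq t.
\end{equation}

\begin{theorem}\label{upper} Separability of two regular languages and membership in $\POI$ are decidable, and both problems belong to $\Pi_2^p$.
\end{theorem}

{\bf Proof}. By Theorem~\ref{small} with $k = 2$, inseparability is certified by two equivalent tracks of polynomial size, together with their morphisms to $\A_1$ and $\A_2$. A track with $n$ states and $E$ edges has a spine of length at most $(E+1)n$: in any spine, keep the first traversal of each edge and remove the cycles from the remaining segments. So the certificate may include spines. Everything except equivalence is then checked in polynomial time, and equivalence is in coNP by Lemma~\ref{conp}.

By (\ref{pairs}), nonmembership is certified by a pair $s \neq t$ together with a certificate for the inseparability of $L_s$ and $L_t$.\eop\\

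The theorem also comes with an explicit cover. Compute $K$ as in Theorem~\ref{small}, with $k = 2$ and $n_1 = n_2 = |S|+1$. If $S \in \POI$, then $S$ is a homomorphic image of the transition semigroup of $\U_K$.

A nonempty subset $Z$ of $S$ is $\POI$-{\em pointlike\/} if the languages $L_s$, $s \in Z$, are inseparable, and {\em idempotent pointlike\/} if they are idempotently inseparable. These are the usual notions \cite{almeida, RS}. Recall that $S \in \BV \mal \POI$ if there is a relational morphism from $S$ to a member of $\POI$ under which the nonempty inverse images of idempotents belong to $\BV$.

\begin{corol}\label{pointlikes} The pointlike and idempotent pointlike subsets of a finite semigroup, with respect to $\POI$, are computable. If $\BV$ is a decidable pseudovariety, then so is $\BV \mal \POI$.
\end{corol}

{\bf Proof}. The image of a regular language in the transition monoid of $\U_K$ is computable. So both versions of Theorem~\ref{small}(b) can be tested.

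For the second statement, it suffices to recall the standard argument that $S \in \BV \mal \POI$ if and only if every idempotent pointlike subsemigroup of $S$ belongs to $\BV$. Given a relational morphism from $S$ to $T \in \POI$, choose an element of $T$ related to each letter. Lemma~\ref{division}, applied to the resulting homomorphism from $\Sigma^+$ into $T$, shows that each idempotent pointlike set is contained in the inverse image of an idempotent. Conversely, by taking a disjoint union, choose one orderable $\Q$ that witnesses the failure for every subset of $S$ that is not idempotent pointlike. Then $\{(w\varphi, w\alpha) : w \in \Sigma^+\}$ is a relational morphism to the transition semigroup of $\Q$, under which each nonempty inverse image of an idempotent is an idempotent pointlike subsemigroup.\eop\\

Tracks also supply a basis of pseudoidentities. Write $w_\N(\omega)$ for the term obtained from $w_\N(h)$ by replacing each exponent $h$ by the idempotent power $\omega$.

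\begin{corol}\label{basis} The pseudovariety $\POI$ is defined by the pseudoidentities $w_\N(\omega) = w_{\N'}(\omega)$, where $\N$ and $\N'$ are equivalent tracks, over any finite alphabet, each having at least one edge.
\end{corol}

{\bf Proof}. These hold in each $\PI_n$, by Proposition~\ref{realize}. If $S \notin \POI$, then (\ref{pairs}) and Theorem~\ref{small} provide $s \neq t$ and equivalent tracks whose languages are contained in $L_s$ and $L_t$, respectively. The corresponding terms take the values $s$ and $t$ in $S$.\eop

\section{The lower bound}\label{hardness}

For one class of semigroups the criterion takes a particularly simple form. Let $\D$ be a reversible automaton with one initial state $\iota$ and one final state $\tau$, in which every state lies on a path from $\iota$ to $\tau$. By a {\em track of\/} $\D$ we mean the trace of such a path.

\begin{propo}\label{reversible} For $\D$ as above, accepting the language $L$, the following are equivalent:
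\begin{enumerate}[(a)]
\item the transition semigroup of $\D$ belongs to $\POI$;

\item $L$ and $\Sigma^* \setminus L$ are separable;

\item every track of $\D$ is orderable.
\end{enumerate}
\end{propo}

{\bf Proof}. Assume (a) and take $\Q$ as in Lemma~\ref{division}. After adding an isolated state to $\Q$, we may assume that the empty word agrees with no other word on it. Then words that agree on $\Q$ agree on $\D$, which gives (b).

Assume (b), and let $\Q$ be an orderable automaton, with $h$ states, on which no word of $L$ agrees with a word outside $L$. Let $\N$ be a track of $\D$, and use the notation of Section~\ref{tracks}. We claim that the morphisms from $\N$ to $\Q$ separate the states of $\N$. It will follow that $\N$ either has only one state or has an injective morphism into a power of $\Q$, and so is orderable.

Suppose that $i<j$ and that $r_if = r_jf$ for every morphism $f: \N \longrightarrow \Q$. Put $z = z_{ij}$ and $w = w_\N(h) \in L$. Write $w = w'w''$, where $w' = v_0 a_1 \cdots v_{i-1} a_i$ (the empty word if $i=0$). If $pw$ is defined in $\Q$ then, by Proposition~\ref{realize}, $p = \iota f$ for some morphism $f$, and so
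\[ pw' = r_i f = r_j f = pw'z. \]
By Lemma~\ref{basic}(ii), both $w'z^hw''$ and $w'z^{h+1}w''$ therefore agree with $w$ on $\Q$, and hence both belong to $L$. In $\D$ this says that $r_i z^h w'' = \tau = r_j z^h w''$. Since $\D$ is reversible, $r_i = r_j$. This proves the claim, and with it (c).

Assume (c), and let $\Q$ be the disjoint union of the finitely many tracks of $\D$. Let $u$ and $v$ agree on $\Q$ and suppose that $pu = q$ in $\D$. This path extends to a path from $\iota$ to $\tau$, in whose trace $pu = q$ and hence $pv = q$. By symmetry, $u$ and $v$ agree on $\D$. Now (a) follows from Lemma~\ref{division}.\eop\\

The choice of a track will play the part of a universal quantifier, and the choice of an order that of an existential one. Consider a sentence
\[ \Phi = \forall x_1 \cdots \forall x_m\, \exists x_{m+1} \cdots \exists x_l\ \phi, \]
where $\phi$ is a conjunction of clauses, each with three literals. Deciding the truth of such sentences is $\Pi_2^p$-complete \cite{stockmeyer, wrathall}.

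We construct an automaton $\D$ from $\Phi$. Its {\em core\/} has three states $\ell, o, r$, one state $y$ for each of the $2l$ literals $y$, and four states $t_1, t_2, t_3, t_4$ for each clause. Its {\em tail\/} has states $q_1, \ldots, q_m$ and a state $q_y$ for each literal $y$ of a universal variable. Put $q_0 = o$. The initial state is $o$ and the final state is $q_m$. The letters are the following partial bijections, each one being a separate letter.

\begin{enumerate}[(1)]
\item $\{\ell \mapsto o,\ o \mapsto r\}$.

\item For each variable $x$: $\{x \mapsto r,\ r \mapsto \overline{x}\}$.

\item For each clause $y_1 \vee y_2 \vee y_3$, using the four states of that clause: $\{\ell \mapsto t_1,\ r \mapsto t_4\}$ and, for $j = 1,2,3$, $\{y_j \mapsto t_j,\ r \mapsto t_{j+1}\}$.

\item For each pair $p,p'$ of distinct core states: $\{p \mapsto p'\}$.

\item For $1 \leq i \leq m$ and $y \in \{x_i, \overline{x}_i\}$: $\{\ell \mapsto \ell,\ q_{i-1} \mapsto q_y,\ r \mapsto r\}$ and $\{\ell \mapsto \ell,\ q_y \mapsto q_i,\ r \mapsto r\}$.

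\item For the same literals $y$: $\{\ell \mapsto y,\ q_y \mapsto q_y\}$.
\end{enumerate}

For an assignment $\beta$ of truth values to $x_1, \ldots, x_m$, let $\D_\beta$ be obtained from $\D$ by deleting $q_y$, with its incident edges, for each literal $y$ that is false under $\beta$. The core is strongly connected, by (4), and no edge returns to it from the tail. Hence each $\D_\beta$ is a track of $\D$, every state lies in some $\D_\beta$, and every track of $\D$ is contained in some $\D_\beta$.

\begin{lemma}\label{gadget} The automaton $\D_\beta$ is orderable if and only if $\beta$ extends to an assignment satisfying $\phi$.
\end{lemma}

{\bf Proof}. Suppose that $\D_\beta$ is suitably ordered. Reversing the order if necessary, assume that $\ell < o$. By (1), $o < r$. Call a literal $y$ true if $y < r$. By (2), exactly one of $x$ and $\overline{x}$ is true, for each variable $x$. By (3), $t_1 < t_4$ in each clause, so $t_j < t_{j+1}$ for some $j$ and the literal $y_j$ is true. Thus $\phi$ is satisfied. By (5) and induction, every tail state of $\D_\beta$ lies strictly between $\ell$ and $r$. If $y$ is true under $\beta$, then $\ell < q_y$ and (6) give $y < q_y < r$. So the assignment extends $\beta$.

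Conversely, take a satisfying assignment that extends $\beta$ and arrange the states of $\D_\beta$ in consecutive blocks:
\[ \ell \ < \ \text{true literals} \ < \ \text{$o$ and the tail} \ < \ r \ < \ \text{false literals} \ < \ \text{clause states}. \]
The order within the blocks is arbitrary, except that for each clause we require $t_1 < t_4$, and $t_j < t_{j+1}$ precisely when $y_j$ is true. These requirements orient the edges of a $4$-cycle. The orientation is cyclic only if $t_1 < t_4 < t_3 < t_2 < t_1$, that is, only if all three literals are false. So they can be met.

The letters in (1), (2) and (3) preserve this order by construction. Those in (4) have only one edge. Each letter in (5) fixes $\ell$ and $r$ and has at most one further edge, both of whose ends lie between them. A letter in (6) has two edges in $\D_\beta$ only if $y$ is true, and then $\ell < q_y$ and $y < q_y$.\eop

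\begin{theorem}\label{lower} Membership in $\POI$ is $\Pi_2^p$-complete. So is separability of two regular languages, even for a language given by a deterministic automaton and its complement.
\end{theorem}

{\bf Proof}. By Lemma~\ref{gadget}, $\Phi$ is true if and only if every track of $\D$ is orderable. By Proposition~\ref{reversible}, this is equivalent both to the separability of the language of $\D$ from its complement and to the membership in $\POI$ of the transition semigroup $S$ of $\D$.

The automaton $\D$ is constructed in polynomial time. Each letter has rank at most $3$, and hence so has each element of $S$. If $\D$ has $n$ states, then $|S| \leq (n^2+1)^3$, and the multiplication table of $S$ can be computed in polynomial time by closing the set of letters under composition. The upper bounds are in Theorem~\ref{upper}.\eop

\section{Specialization to inverse semigroups}\label{specialization}

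Let $\varphi: \Sigma^+ \longrightarrow S$ be onto. We regard each ${\cal R}$-class of $S$ as a strongly connected automaton, with an edge $(s,a,s(a\varphi))$ whenever both ends lie in the class. Its transition semigroup is an image of $S$. When $S$ is inverse, these automata are the Sch\"utzenberger graphs. They are reversible, and the action of $S$ on their disjoint union is the faithful Wagner--Preston representation. The criterion in the next result is essentially the known one \cite{CR, F2}; we include it in order to determine its complexity.

\begin{propo}\label{inverse} A finite inverse semigroup belongs to $\POI$ if and only if each of its ${\cal R}$-classes is orderable. Deciding this is {\rm NP}-complete.
\end{propo}

{\bf Proof}. By faithfulness, the semigroup belongs to $\POI$ if and only if the transition semigroup of each ${\cal R}$-class does. A strongly connected automaton is one of its own tracks, so Proposition~\ref{reversible} gives the criterion. It is in NP, since the orders can be guessed.

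For hardness, take $m = 0$ in Section~\ref{hardness}, so that $\D$ is its own core and is orderable if and only if $\phi$ is satisfiable. For each letter, add a new letter acting as its inverse. This does not affect orderability. The transition semigroup is now an inverse semigroup of maps of rank at most $2$, so it has polynomial size. By Proposition~\ref{reversible}, it belongs to $\POI$ if and only if $\phi$ is satisfiable.\eop\\

The universal quantifier in the general problem comes from the choice of a route through the nonregular part of the semigroup. One edge outside the strong components is already enough to defeat the criterion for inverse semigroups.

\begin{example}\label{example} There is a finite aperiodic semigroup that does not belong to $\POI$, although its idempotents commute and all its regular ${\cal R}$-classes are orderable.
\end{example}

{\bf Proof}. Let $\D$ have states $0,1,2,3,q$, with $0$ initial and $q$ final, and letters
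\[ a = \{0 \mapsto 1,\ 1 \mapsto 2,\ 2 \mapsto 3\}, \quad b = \{0 \mapsto 0,\ 1 \mapsto q,\ 2 \mapsto 2\}, \quad c = \{3 \mapsto 0,\ q \mapsto q\}. \]
Let $S$ be its transition semigroup. The automaton $\D$ is one of its own tracks. In a compatible order we may assume that $0 < 1$. Then $a$ gives $1 < 2 < 3$ and $b$ gives $0 < q < 2$. But now $q < 3$, so $c$ gives $q < 0$, a contradiction. By Proposition~\ref{reversible}, $S \notin \POI$.

The idempotents of $S$ are partial identity maps, so they commute. Let $\D_0$ be obtained by deleting the edge $(1,b,q)$, the only edge that lies on no cycle. It is orderable, by $0<1<2<3<q$. The ${\cal R}$-class of the empty map has one element. If $e$ is an idempotent with nonempty domain $E$, then every element of its ${\cal R}$-class has domain $E$, and $s \mapsto (ps)_{p \in E}$ is an injective morphism from that class into $\D^E$. Since the class is strongly connected, the image uses only edges of $\D_0$. So the class is orderable. Finally, a subgroup of $S$ acts on itself by order-preserving permutations of a finite chain, and is therefore trivial.\eop

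\end{document}
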